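\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\rn}{\R^{n+1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spine}{spine}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
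\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Plateau borders in isoperimetric clusters with a small liquid phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the first correction to the energy of a minimizing foam in $\rn$ when a small volume $\e$ of liquid is added. In every dimension, and for any number $N\ge2$ of bubbles, it equals $-2\sqrt{(\sqrt3-\pi/2)\,\ell\,\e}$, where $\ell$ is the largest $(n-1)$-dimensional measure of the set of triple junctions of a dry minimizer. Wet minimizers converge to dry minimizers attaining $\ell$, their liquid spreads uniformly along the junctions, and its pressure diverges like $\e^{-1/2}$ with an explicit constant. For $n\ge2$ we also show that a minimizer without collapsed films exists exactly when the bubbles can be packed as round balls in a round drop.
\end{abstract}

\maketitle
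\tableofcontents

\section{Introduction}

\subsection{Overview}
When a foam holds little liquid, the liquid leaves the films and gathers in thin channels, called Plateau borders, along the lines where three films meet \cite{WH}. In this paper we derive this picture, with its exact constants, from energy minimization.

We work in the model studied by Wellington \cite{Wel}. Fix $n\ge1$, $N\ge2$ and $v\in(0,\infty)^N$. A \textbf{partition} $\E$ is a decomposition of $\rn$, up to null sets, into sets $\E(0),\dots,\E(N+1)$ of locally finite perimeter, some of which may be empty. The sets $\E(0),\dots,\E(N)$ are the \textbf{air chambers}, $\E(0)$ being the exterior, and $L_\E=\E(N+1)$ is the \textbf{liquid}. We call $\E$ \textbf{dry} if $|L_\E|=0$. For $\e\ge0$ set
\[
\Phi(\E)=\sum_{h=0}^NP(\E(h)),\qquad
\varphi_\e(v)=\inf\big\{\Phi(\E):|\E(h)|=v_h\text{ for }1\le h\le N,\ |L_\E|=\e\big\}.
\]
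Thus $\varphi_0$ is twice the least perimeter in Almgren's cluster problem \cite[Part IV]{Mag}. An interface of positive area between two air chambers is a \textbf{collapsed film}. If there is none, then $\Phi(\E)=P(L_\E)$. The infimum restricted to such partitions is the \textbf{wet isoperimetric problem} $\psi_\e(v)$.

It is proved in \cite{Wel} that, for $\e>0$, one has $\psi_\e=\varphi_\e$ and $\varphi_\e$ has minimizers. These are bounded, and there are \textbf{pressures} $\lambda_1,\dots,\lambda_{N+1}$ such that
\begin{equation}\label{EL}
\sum_{h=0}^N\int_{\pa^*\E(h)}\Div^{\pa^*\E(h)}X\,d\H^n=\sum_{h=1}^{N+1}\lambda_h\int_{\E(h)}\Div X
\qquad\forall X\in C^1_c(\rn;\rn).
\end{equation}
The same paper shows that $\varphi_\e\to\varphi_0$ as $\e\to0$. The only rate given there is $\varphi_\e\le\varphi_0+C\e^{n/(n+1)}$, and the expected non-attainment of $\psi_\e$ for small $\e$ is left open.

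The true rate is easy to guess. The region $\Delta$ enclosed by three mutually tangent unit discs has perimeter $\pi$ and area
\[
c_0=\sqrt3-\frac\pi2 .
\]
Inserting a channel of cross-section $r\Delta$ along a triple junction of measure $\ell$ uses the volume $\e=c_0r^2\ell$ and saves the energy $(2\sqrt3-\pi)r\ell=2\sqrt{c_0\ell\e}$. The difficulty is to prove that nothing does better. The channel might wrinkle or bead up, and the liquid might collect at the other singularities of the dry foam, which are not classified for $n\ge3$.

In the plane, wet triple junctions were studied by Brakke and Morgan \cite{BM}, and Novack \cite{Nov} described all minimizers with little liquid for a boundary value problem in a disc. For films spanning a wire, King, Maggi and Stuvard \cite{KMS} proved convergence to Plateau's problem and pointed out that the liquid should select among the dry minimizers. Very recently Maggi, Novack and Restrepo \cite{MNR} proved the wetting conjecture for such films: Plateau borders shrink onto the triple lines of a dry limit. Their key tool is a criterion for collapsing under flatness assumptions. Theorem \ref{thm:min}(v) and Lemma \ref{lem:dry}(iii) below are counterparts for clusters of these two results. We do not use \cite{MNR}, and we have not been able to compare its statements with ours in detail. For clusters with $n\ge2$ we know of no earlier result on the limit $\e\to0$ beyond \cite{Wel}.

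\subsection{Main results}
Given a minimizer $\F$ of $\varphi_0(v)$, let $\Gamma_\F$ be its set of \textbf{triple points}, near which three films meet at $120^\circ$ along an $(n-1)$-dimensional manifold. Define
\[
\ell(v)=\sup\big\{\H^{n-1}(\Gamma_\F):\F\text{ minimizes }\varphi_0(v)\big\}.
\]
Our main theorem sharpens \cite[Theorem 1.4]{Wel}. It requires no uniqueness, nondegeneracy or regularity assumption on the dry minimizers.

\begin{theorem}\label{thm:exp}
For all $n\ge1$, $N\ge2$ and $v\in(0,\infty)^N$, the supremum $\ell(v)$ is positive, finite and attained, and
\begin{equation}\label{expansion}
\psi_\e(v)=\varphi_\e(v)=\varphi_0(v)-2\sqrt{c_0\,\ell(v)\,\e}+o(\sqrt\e)\qquad\text{as }\e\to0^+.
\end{equation}
\end{theorem}

The minimizers themselves behave as follows. Here $\ov L$ denotes the support of $1_L\,dz$.

\begin{theorem}\label{thm:min}
Let $\e_j\to0^+$, and let $\E_j$ minimize $\varphi_{\e_j}(v)$, with liquid $L_j$ and liquid pressure $\lambda^j_{N+1}$. Up to a subsequence and translations, $\E_j$ converges in $L^1$ to a minimizer $\F$ of $\varphi_0(v)$. Whenever $\E_j\to\F$ in $L^1$, the following hold.

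\smallskip\noindent{\bf (i):} $\H^{n-1}(\Gamma_\F)=\ell(v)$.

\smallskip\noindent{\bf (ii):} The measures $\e_j^{-1}1_{L_j}\,dz$ converge weakly to $\ell(v)^{-1}\H^{n-1}\llcorner\Gamma_\F$.

\smallskip\noindent{\bf (iii):} $\sqrt{\e_j}\,\lambda^j_{N+1}\to-\sqrt{c_0\,\ell(v)}$, while the air pressures stay bounded.

\smallskip\noindent{\bf (iv):} For large $j$, every ball satisfies $|L_j\cap B_\rho(z)|\le C(n,v)\,\e_j\,\rho^{n-1}$.

\smallskip\noindent{\bf (v):} The sets $\ov L_j$ are uniformly bounded. Each of their Hausdorff limit points contains $\ov{\Gamma_\F}$ and is contained in the singular set of $\F$. If $n\le6$, then $\ov L_j\to\ov{\Gamma_\F}$.
\end{theorem}

Finally we address attainment. Let $\e_*(v)>0$ be the least $\e$ such that $N$ disjoint open balls of volumes $v_1,\dots,v_N$ fit in a ball of volume $v_1+\dots+v_N+\e$.

\begin{theorem}\label{thm:att}
If $n\ge2$, then $\psi_\e(v)$ is attained if and only if $\e\ge\e_*(v)$. For $0<\e<\e_*(v)$, every minimizer of $\varphi_\e(v)$ has a collapsed film. If $n=1$, then $\psi_\e(v)$ is attained for $\e\ge\e_*(v)$, and is not attained for small $\e$.
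\end{theorem}

We do not decide whether $\e_*$ is the exact threshold when $n=1$. Nor do we exclude, for $n\ge7$, a negligible amount of liquid near singular points where only two chambers meet.

To prove Theorem \ref{thm:exp} we replace the constraint on the liquid by a pressure $1/r$. The derivative of the minimal energy with respect to this pressure is the liquid volume, so it suffices to estimate that volume sharply. We do so using a flatness estimate near triple junctions which is uniform in $r$ (Section \ref{sec:flat}) and a planar inequality proved by conformal mapping (Section \ref{sec:vol}). Several techniques are borrowed. The linearized problem at a triple junction is Simon's \cite{Sim93}, and the choice of blow-up scale follows \cite{Sim97}. The planar argument adapts the paired calibrations of \cite{LM}, the covering argument is in the spirit of \cite{HHL}, and the penalization is in the spirit of \cite{CL}.

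\section{Local minimizers at a given liquid pressure}\label{sec:local}
We first introduce a class of local minimizers which is closed under rescaling. We then recall the regularity theory of dry partitions, and use it to locate the liquid. Constants $c,C$ depend on $n$ and $N$, and within a proof possibly on objects fixed there.

\subsection{Definition and compactness}
Write $\mu_\E=\sum_{h=0}^NP(\E(h);\cdot)$ and $K_\E=\operatorname{spt}\mu_\E$. Let $d(\E,\E')$ be the volume of the set on which $\E$ and $\E'$ differ. The index $\E$ is often dropped.

\begin{definition}\label{def:min}
Let $r>0$, $\La\ge0$, $\eta\in[0,\frac12]$, and let $g:\rn\to[1,2]$ satisfy $\Lip g\le\La$. A partition $\E$ is an \textbf{$(r,\La)$-minimizer}, with weight $g$ and defect $\eta$, if
\begin{equation}\label{localmin}
\mu_\E(B)+\frac1r\int_{L_\E\cap B}g\le\mu_{\E'}(B)+\frac1r\int_{L_{\E'}\cap B}g+\La\,d(\E,\E')+\frac\eta r\Big||L_{\E'}\cap B|-|L_\E\cap B|\Big|
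\end{equation}
whenever $B$ is a ball and $\E'=\E$ outside a compact subset of $B$. A partition which is dry in an open set $U$ is a \textbf{dry $\La$-minimizer} in $U$ if \eqref{localmin} holds for balls $B\subset U$ and competitors which are dry in $U$.
\end{definition}

If $\E$ is an $(r,\La)$-minimizer, then $(\E-z)/\rho$ is an $(r/\rho,\La\rho)$-minimizer with the same defect.

\begin{lemma}\label{lem:basic}
{\rm (i)} An $(r,\La)$-minimizer satisfies $\mu(B_\rho(z))+|L\cap B_\rho(z)|/r\le C\rho^n$ if $\La\rho\le1$.

{\rm (ii)} Its air chambers satisfy $P(\E(h);B)\le P(V;B)+(3/r+\La)|V\Delta\E(h)|$ whenever $V\Delta\E(h)\Subset B$.

{\rm (iii)} If $\E_j$ are $(r_j,\La_j)$-minimizers with $r_j\to0$ and $\La_j\to\La$, then a subsequence converges in $L^1_{\rm loc}$ to a dry $\La$-minimizer $\F$, and $\mu_{\E_j}\to\mu_\F$ as varifolds. The same holds for sequences of dry $\La_j$-minimizers.
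\end{lemma}

\begin{proof}
For (i), give the whole ball to $\E(0)$.

For (ii) we use the competitor of \cite[Section 5]{Wel}. Let $h=0$, say, and put $V_0=V$, $V_k=V_{k-1}\setminus\E(k)$. Then $\E(k)\setminus V_{k-1}=\E(k)\setminus V$, so
\[
P(V_k;B)+P(\E(k)\setminus V;B)\le P(V_{k-1};B)+P(\E(k);B),\qquad 1\le k\le N.
\]
Sum these inequalities and test \eqref{localmin} with the partition whose air chambers are $V_N$ and $\E(k)\setminus V$, $1\le k\le N$. It differs from $\E$ only in $V\Delta\E(0)$.

In (iii), part (i) gives a dry limit $\F$. Let $\F'$ be dry and equal to $\F$ outside a compact set. For a.e.\ large $\rho$, along a subsequence, the traces of $\E_j$ on $\pa B_\rho$ converge in $L^1$ to those of $\F$. Replacing $\E_j$ by $\F'$ in $B_\rho$ gives $\limsup_j\mu_{\E_j}(B_\rho)\le\mu_{\F'}(B_\rho)+\La d(\F,\F')$. By lower semicontinuity, $\F$ is a dry $\La$-minimizer. The choice $\F'=\F$ shows that the perimeter of each air chamber converges, and Reshetnyak's theorem gives varifold convergence.
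\end{proof}

A sequence as in (iii), with $r_j\to0$, will be called a \textbf{drying sequence} with limit $\F$.

\subsection{Triple cones and dry minimizers}
Write $z=(x,y)\in\R^2\times\R^{n-1}$. When $n=1$ the variable $y$ is absent and $\om_0=1$. Let $\tau_1,\tau_2,\tau_3\in\R^2$ be unit vectors with zero sum, in counterclockwise order, and let $\nu_i=\tau_i^\perp$ be their rotations by $\pi/2$. Put
\[
s(x)=\max_i\,x\cdot\tau_i,\qquad T_\sigma=\{x\in\R^2:s(x)<\sigma\}.
\]
The three faces $\{(s\tau_i,y):s\ge0\}$ cut $\rn$ into three wedges. Assigning these to three distinct air chambers gives a \textbf{standard triple cone}, with spine $\{x=0\}$. A \textbf{triple cone} is an orthogonal image of a standard one. We let $|Y-Y'|$ be the least value of $\|Q-I\|$ over orthogonal maps with $QY=Y'$, and $|Y-Y'|=2$ if the two cones use different chambers.

Given a partition $\E$, let $H(z,\rho;Y)$ be the least $t\ge0$ such that $\E=z+Y$ a.e.\ in $B_\rho(z)\cap\{\dist(\cdot,z+K_Y)>t\}$. The \textbf{flatness} of $\E$ is
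\[
e(z,\rho)=\min_Y H(z,\rho;Y)/\rho\le1 .
\]
Comparing the faces of the two cones, one finds that
\begin{gather}
H(z,\rho;Y')\le H(z,\rho;Y)+C\rho|Y-Y'|,\label{F1}\\
\rho|Y-Y'|+\dist(z'-z,\spine Y)\le C\big(H(z,2\rho;Y)+H(z',\rho;Y')\big)\quad\text{if }|z-z'|\le\rho.\label{F2}
\end{gather}

A point is \textbf{regular} for a dry partition $\F$ if near it there are exactly two chambers, separated by a $C^{1,\alpha}$ hypersurface. A point $p$ is a \textbf{triple point} if near $p$ the partition is the image of a triple cone under a $C^1$ diffeomorphism $f$ with $f(0)=p$ and $Df(0)=I$. Let $\Gamma_\F$ be the set of triple points, and $S_\F$ the set of points of $K_\F$ which are neither regular nor triple. The singular set is $\Gamma_\F\cup S_\F$. We use the following known facts.

\begin{theorem}\label{thm:known}
Let $\F$ be a dry $\La$-minimizer in $U$.

{\rm (i)} $S_\F$ is relatively closed in $U$, and $\H^{n-1}(S_\F)=0$.

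{\rm (ii)} There are $\de_0,\alpha_0\in(0,1)$ and $C_0$, depending on $n$ and $N$, with the following property. If $B_1\subset U$ and $\La+e(0,1)\le\de_0$, then $B_{1/2}$ meets $\Gamma_\F$ but not $S_\F$, and $e(p,s)\le C_0s^{\alpha_0}$ for all $p\in\Gamma_\F\cap B_{1/2}$ and $s\le1/4$.

{\rm (iii)} Every point of $U\setminus\ov{\Gamma_\F}$ has a neighborhood which meets at most two chambers.
\end{theorem}

The integral varifold $\mu_\F/2$ has mean curvature bounded by $C\La$. Part (ii) is Simon's regularity theorem at triple junctions \cite{Sim93}, in the form recalled in \cite{CES}. Part (i) follows from it, Allard's theorem, Almgren's stratification and the classification of planar minimizing cones; see \cite{CES}. Part (iii) follows from (ii) and \cite[Lemma 4.1 and Remark 4.2]{HM}.

\subsection{Location of the liquid}

\begin{lemma}\label{lem:dry}
Let $\E_j$ be a drying sequence with limit $\F$, and let $z\in\rn$.

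{\rm (i)} Suppose only $\F(a)$ and $\F(b)$ meet some neighborhood of $z$. Then, for small $\rho$ and large $j$, no other air chamber of $\E_j$ meets $B_\rho(z)$, and
\[
|L_j\cap B_s(z)|\le e^{-c(\rho-s)/r_j}|L_j\cap B_\rho(z)|\qquad\text{for }s\le\rho.
\]

{\rm (ii)} If $z\notin K_\F$, then for large $j$ a fixed neighborhood of $z$ lies in one air chamber of $\E_j$.

{\rm (iii)} If $z$ is regular, then for large $j$, in a fixed neighborhood of $z$, the partition $\E_j$ is dry and $K_{\E_j}$ is a graph with uniformly bounded $C^{1,1/4}$ norm.

{\rm (iv)} If $z\in\Gamma_\F$, then $\dist(z,\ov L_j)\to0$.
\end{lemma}

\begin{proof}
\noindent{\it Step one}: We prove (i) and (ii), dropping the index $j$. Let only $\F(a)$ and $\F(b)$ meet $B_{4\rho}(z)$. For $z'\in B_{2\rho}(z)$ and $s\le2\rho$, let $m_L(s)$ be the volume of liquid in $B_s(z')$, let $m_A(s)$ be the volume there of the air chambers other than $a,b$, and put $m=m_A+m_L$. Among $\E(a),\E(b)$, keep the one with smaller perimeter in $B_s(z')$ and give the rest of the ball to the other. For a.e.\ $s$, \eqref{localmin} yields
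\[
\sum_{h\ne a,b}P(\E(h);B_s(z'))+\frac{m_L(s)}{2r}\le2m'(s)+\La m(s).
\]
Both $r$ and $m(2\rho)$ tend to zero, uniformly in $z'$. By the isoperimetric inequality,
\[
m'\ge c\big(m_A^{n/(n+1)}+m_L/r\big)\ge c\min\{m^{n/(n+1)},\,m/r\}.
\]
If $m(\rho)>r^{n+1}$, integration over $(\rho,2\rho)$ gives $m(2\rho)\ge c\rho^{n+1}$, which is false for large $j$. Hence $m'\ge cm/r$ on $(0,\rho)$, and
\[
m(s)\le e^{-c(\rho-s)/r}m(\rho)\le e^{-c(\rho-s)/r}r^{n+1}.
\]
In particular $m(r)=o(r^{n+1})$. By Lemma \ref{lem:basic}(ii), each air chamber and its complement satisfy lower density estimates at scale $r$ \cite[Theorem 21.11]{Mag}. So no air chamber other than $a,b$ meets $B_{2\rho}(z)$, and (i) follows.

If only $\F(a)$ is present, we may use two different values of $b$, since $N\ge2$. Then the complement of $\E(a)$ is liquid near $z$, and the density estimate for this complement gives (ii).

\medskip\noindent{\it Step two}: We prove (iii). Take $z'=z$ and choose $t\in(\rho/4,\rho/2)$ with $m'(t)\le Ce^{-c/r}$. Let $P_a,P_b$ be the perimeters of $\E(a),\E(b)$ in $B_t(z)$, and let $V\Delta\E(a)\Subset B_t(z)$. Replacing $\E$ in this ball by the dry pairs $(V,V^c)$ and $(\E(b)^c,\E(b))$, we get
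\[
P_a+P_b\le2P(V;B_t(z))+\La|V\Delta\E(a)|+Ce^{-c/r},\qquad P_a\le P_b+Ce^{-c/r}.
\]
Together with Lemma \ref{lem:basic}(ii), this shows that in any ball of radius $s$ inside $B_{\rho/4}(z)$ the set $\E(a)$ minimizes perimeter up to an error
\[
C\min\{s^{n+1}/r,\ s^{n+1}+e^{-c/r}\}\le Cs^{n+1/2}.
\]
(Use the first term if $s\le r^2$ and the second otherwise.) The same holds for $\E(b)$. By Tamanini's regularity theorem \cite{Tam}, near $z$ the two boundaries are graphs of functions $u_a\le u_b$ on a fixed disc. These are bounded in $C^{1,1/4}$ and converge to the same limit.

Put $w=u_b-u_a$. On $\{w>0\}$ we may raise $u_a$, or lower $u_b$, and thereby remove liquid. Subtracting the two variational inequalities gives
\[
\Div(A\nabla w)\ge1/r-2\La\ge1\qquad\text{on }\{w>0\},
\]
with $A$ uniformly elliptic. Thus $w$ is a subsolution on the whole disc. Testing with $\zeta^2(w-\kappa)_+$ and letting $\kappa\to0^+$ gives $\int\zeta^2w\le C\int|\nabla\zeta|^2w^2$. By the local boundedness of subsolutions, on concentric discs,
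\[
\sup_{D_{s/4}}w\le Cs^{-n}\int_{D_{s/2}}w\le Cs^{-2}\sup_{D_s}w^2 .
\]
So $M(s)=s^{-2}\sup_{D_s}w$ satisfies $M(s/4)\le CM(s)^2$. For fixed $s$ we have $M(s)\to0$ as $j\to\infty$. For large $j$ the sequence $M(4^{-k}s)$ is therefore bounded, and $w$ vanishes at the center. The center is arbitrary in a smaller disc, which proves (iii).

\medskip\noindent{\it Step three}: By (ii) and the definition of $H$, every drying sequence satisfies
\begin{equation}\label{F3}
H_\F(z,\rho;Y)\le\liminf_jH_{\E_j}(z,\rho;Y),\qquad\limsup_jH_{\E_j}(z,\rho;Y)\le H_\F(z,2\rho;Y).
\end{equation}
If (iv) fails, then along a subsequence $\E_j$ is a dry $\La_j$-minimizer in a fixed ball about $z$. By \eqref{F3} and Theorem \ref{thm:known}(ii), it has a triple point. Some air chamber then blows up to a $120^\circ$ wedge. A wedge does not minimize perimeter, so this contradicts Lemma \ref{lem:basic}(ii).
\end{proof}

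\begin{corollary}\label{cor:graph}
There is $\de_1>0$ with the following property. Let $\E$ be an $(r,\La)$-minimizer which, in $B_\rho\cap\{|z\cdot\nu|>H\}$, agrees with two distinct air chambers on the two sides of $\nu^\perp$. If $(H+r)/\rho+\La\rho\le\de_1$, then in $B_{\rho/2}$ the partition is dry, and $K$ is the graph of a function $u$ over $\nu^\perp$, with mean curvature bounded by $\La$ and
\[
|u|\le H,\qquad\rho|\nabla u|+\rho^{5/4}[\nabla u]_{1/4}\le C(H+\La\rho^2).
\]
\end{corollary}

\begin{proof}
Take $\rho=1$. Compactness and Lemma \ref{lem:dry} give dryness and a uniform $C^{1,1/4}$ graph in $B_{3/4}$. By \eqref{localmin}, $|\Div(a\nabla u)|\le\La$, where $a=(1+|\nabla u|^2)^{-1/2}$ is bounded in $C^{0,1/4}$. Apply the linear Schauder estimate.
\end{proof}

\section{Uniform flatness near triple junctions}\label{sec:flat}
In this section we show that, near a triple junction, a minimizer stays close to a single triple cone at all scales above $r$.

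\begin{proposition}\label{prop:flat}
There are $\de_2>0$ and $C$ with the following property. If $\E$ is an $(r,\La)$-minimizer with $r+\La+e(0,4)\le\de_2$, then for each $z\in\ov L\cap B_1$ there is a triple cone $Y_z$ such that
\begin{equation}\label{flat}
H(z,\rho;Y_z)\le C\big(\rho^{3/2}+r^{7/8}\rho^{1/8}\big)\qquad\text{for all }\rho>0.
\end{equation}
\end{proposition}

The proof is by blow-up at the worst point and scale. Step one is a qualitative statement ensuring that linearization is possible. Steps two and three select the scale and produce graphs. Steps four and five identify the limit.

\begin{proof}
For $z\in\ov L\cap B_2$ and $\rho>0$ put
\[
\om(z,\rho)=\Big(\frac\rho{2-|z|}\Big)^{1/2}+\Big(\frac r\rho\Big)^{7/8},\qquad\Theta=\sup_{z,\rho}\frac{e(z,\rho)}{\om(z,\rho)}.
\]
This supremum is finite, since $e\le1$ and $r>0$. It suffices to bound it uniformly. Indeed, for $z\in B_1$, let $Y_z$ be an optimal cone at the scale where $\rho^{1/2}=(r/\rho)^{7/8}$. By \eqref{F2}, optimal cones at consecutive dyadic scales differ by at most $C\Theta\om$. Summing away from that scale and using \eqref{F1} gives \eqref{flat}.

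\medskip\noindent{\it Step one}: For each $s\in(0,1/8)$ there is $\kappa(s)>0$ such that
\begin{equation}\label{persist}
0\in\ov L,\quad e(0,1)\le\de_0,\quad r+\La\le\kappa(s)\quad\Longrightarrow\quad e(0,s)\le5C_0s^{\alpha_0}.
\end{equation}
Otherwise there is a drying sequence of counterexamples whose limit $\F$ is a dry $0$-minimizer with $e_\F(0,1)\le\de_0$. The origin is singular for $\F$ by Lemma \ref{lem:dry}. Theorem \ref{thm:known}(ii) gives $e_\F(0,2s)\le2C_0s^{\alpha_0}$, and \eqref{F3} gives a contradiction. Fix $\theta\in(0,1/8)$ with $5C_0\theta^{\alpha_0}\le\de_0$.

\medskip\noindent{\it Step two}: Suppose that $r_j+\La_j+e_j(0,4)\to0$ and $\Theta_j\to\infty$. Choose $z_j,\rho_j$ with
\[
\de_j:=e_j(z_j,\rho_j)\ge\tfrac12\Theta_j\,\om(z_j,\rho_j).
\]
Then $\om(z_j,\rho_j)=o(\de_j)$. In particular $\rho_j/(2-|z_j|)\to0$ and $r_j/\rho_j\to0$.

We claim that $\de_j\to0$. Along a subsequence, $\E_j$ converges in $B_4$ to a triple cone. By Lemma \ref{lem:dry}, $z_j$ approaches its spine, so $e_j(z_j,1)\to0$ by \eqref{F3}. Iterating \eqref{persist} with $s=\theta$, we get $e_j(z_j,\theta^k)\le\de_0$ whenever $\theta^k\ge\rho_j$. Given a small $s$, choose $k$ with $\theta s<\rho_j\theta^{-k}\le s$ and apply \eqref{persist} at the scale $\theta^k$. This gives $\limsup_j\de_j\le5C_0s^{\alpha_0}/\theta$, which proves the claim.

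Replace $\E_j$ by $(\E_j-z_j)/\rho_j$, rename its parameters $r$ and $\La$, and drop the index $j$. Then
\[
0\in\ov L,\qquad e(0,1)=\de\to0,\qquad r^{7/8}+\La=o(\de).
\]
By the definition of $\Theta_j$, for each $R$ and all large $j$,
\[
e(z,t)\le3\de\max\{t^{1/2},t^{-7/8}\}\qquad\text{for }z\in\ov L\cap B_R,\ t>0.
\]
After a rotation and passing to a subsequence, an optimal cone for $e(0,1)$ is a fixed standard cone $Y$. Summing \eqref{F2} over dyadic scales and using \eqref{F1}, we obtain for $R\ge1$ and large $j$
\begin{gather}
H(0,R;Y)\le C\de R^{3/2},\label{large}\\
H(z,t;Y)\le C_R\,\de\,t^{1/8},\quad\dist(z,\spine Y)\le C_R\de\qquad\text{for }z\in\ov L\cap B_R,\ 0<t\le R.\label{small}
\end{gather}

\medskip\noindent{\it Step three}: We first show that the liquid has no gaps:
\begin{equation}\label{nogap}
\dist((0,y),\ov L)\le C_R\de\qquad\text{for }|y|\le R.
\end{equation}
Otherwise there are points $(0,y_j)$ whose distances $t_j\le R$ to $\ov L_j$ satisfy $t_j/\de_j\to\infty$. Rescale by $t_j$ about $(0,y_j)$. By \eqref{large} we get a drying sequence which converges to $Y$ in $B_1$ and has no liquid there. This contradicts Lemma \ref{lem:dry}(iv).

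Let $M=M_R$ be large. Given $M\de\le s\le R$ and $|y|\le R$, choose $z\in\ov L$ with $|z-(0,y)|\le C_R\de$. By \eqref{small}, Corollary \ref{cor:graph} applies in the ball of radius $s/2$ centered at $(s\tau_i+(z\cdot\nu_i)\nu_i,y)$. Therefore, in $B_R\cap\{s(x)\ge M\de\}$, the partition is dry and $K$ consists of three graphs $\{(s\tau_i+u_i(s,y)\nu_i,y)\}$. For every such choice of $z$,
\begin{equation}\label{graphs}
|u_i(s,y)-z\cdot\nu_i|\le C_R\,\de\,s^{1/8},\qquad|\nabla u_i(s,y)|\le C_R\,\de\,s^{-7/8}.
\end{equation}
Since $\La=o(\de)$, a subsequence of $u_i/\de$ converges in $C^1_{\rm loc}(\{s>0\})$ to a harmonic function $w_i$. We have $|\nabla w_i|\le C_Rs^{-7/8}$ in $B_R$, so $w_i$ is continuous up to $\{s=0\}$. From \eqref{large}, \eqref{graphs} and $\sum_i\nu_i=0$ we find
\begin{equation}\label{dirichlet}
|w_i|\le CR^{3/2}\text{ in }B_R\ \ (R\ge1),\qquad w_i(0,0)=0,\qquad w_1+w_2+w_3=0\text{ on }\{s=0\}.
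\end{equation}

\medskip\noindent{\it Step four}: We derive the balance of forces along the spine. Let $b\in\R^2$, and let $\zeta\in C_c^\infty(\R\times\R^{n-1})$ be independent of $s$ for $s$ near $0$. Take a field $X\in C_c^\infty(B_R;\rn)$, for some $R$, which equals $\zeta(s(x),y)\,(b,0)$ in a neighborhood of $K_Y$. The liquid in $B_R$ lies in the core $\{s(x)\le M\de\}$, where ${\rm id}+tX$ preserves volume. So the defect term in \eqref{localmin} vanishes for these deformations. Using $\Lip g\le\La$ and Lemma \ref{lem:basic}(i), we get
\begin{equation}\label{firstvar}
\Big|\int\Div^KX\,d\mu\Big|\le C\La\big(\mu(B_R)+|L\cap B_R|/r\big)=o(\de).
\end{equation}

In the core, $|\Div^KX|\le C|\nu^y|$, where $\nu^y$ is the $y$-component of the normal to $K$. By \eqref{nogap}, the part of the core in $B_R$ is covered by $C\de^{1-n}$ balls $B_{C\de}(z)$ with $z\in\ov L$. For any choice of such centers $z_j$, the partitions $(\E_j-z_j)/\de_j$ form a drying sequence, and its limit is $Y$ by \eqref{small}. By varifold convergence, $\int_{B_{C\de}(z)}|\nu^y|\,d\mu=o(\de^n)$ uniformly in $z$. Thus the core contributes $o(\de)$ to \eqref{firstvar}.

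The $i$-th graph contributes
\[
2\int_{\{s>M\de\}}\Big((b\cdot\tau_i)\,\pa_s\zeta+(b\cdot\nu_i)\,\nabla u_i\cdot\nabla\zeta+O(|\nabla u_i|^2|\nabla\zeta|)\Big)\,ds\,dy.
\]
The first terms cancel in the sum over $i$. By \eqref{graphs}, the last term integrates to $O(\de^{5/4})$. Dividing by $\de$ and using dominated convergence, we obtain
\[
\sum_i(b\cdot\nu_i)\int_{\{s>0\}}\nabla w_i\cdot\nabla\zeta=0.
\]
As $\nabla w_i$ is locally integrable up to $\{s=0\}$, this extends to every $\zeta\in C_c^\infty(\R^n)$. The choice $b=\nu_i-\nu_k$ shows that the even reflection of $w_i-w_k$ is harmonic in $\R^n$.

\medskip\noindent{\it Step five}: By \eqref{dirichlet}, the odd reflection of $w_1+w_2+w_3$ is harmonic as well. All these functions grow less than quadratically and vanish at the origin, so they are linear. Hence $w_i=\beta s+\xi_i\cdot y$ with $\sum_i\xi_i=0$. Choose a linear map $\mathbf B:\R^{n-1}\to\R^2$ with $\mathbf B^T\nu_i=\xi_i$. The map $\mathbf A(x,y)=(\beta x^\perp+\mathbf By,-\mathbf B^Tx)$ is skew-symmetric. Away from the spine, the faces of $Y'=\exp(\de\mathbf A)Y$ are graphs of $\de w_i+O(\de^2)$.

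Fix a small $t>0$. In $B_1\cap\{s(x)\ge t\}$, the partition agrees with $Y'$ outside an $o(\de)$-neighborhood of $K_{Y'}$. A point $(x,y)\in B_1$ with $s(x)<t$ lies in $B_{3t}(z)$, where $z=(x_z,y_z)\in\ov L$ is given by \eqref{nogap}. Evaluating \eqref{graphs} at $s=t$ gives
\[
|x_z-\de\mathbf By|\le C\de t^{1/8}+o(\de).
\]
So in $B_{3t}(z)$ the faces of $z+Y$ and of $Y'$ are within $C\de t^{1/8}+o(\de)$ of each other. By \eqref{small} we conclude that $H(0,1;Y')\le C\de t^{1/8}+o(\de)$, with $C$ independent of $t$. For small $t$ this contradicts $e(0,1)=\de$.
\end{proof}

\section{The volume of the liquid}\label{sec:vol}
We now estimate the liquid volume, first in a cross-section, then in a long piece of channel, and finally in arbitrary balls.

\subsection{A planar inequality}
Position $\Delta$ as the bounded component of the complement of the closed unit discs centered at $b_i=-2\tau_i/\sqrt3$. Its cusps are the points $\tau_i/\sqrt3$. Let $Y$ be a standard triple cone in $\R^2$, and let $Y^t$ be obtained from $Y$ by turning $t\Delta$ into liquid. For $\sigma\ge t$,
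\begin{equation}\label{model}
\mu_{Y^t}(T_\sigma)=6\sigma-2c_0t,\qquad|L_{Y^t}|=c_0t^2 .
\end{equation}
The next lemma says that $Y^t$ is optimal. For small liquid area, this can also be deduced from \cite{Nov}.

\begin{lemma}\label{lem:plane}
If a partition $\E$ of $\R^2$ equals $Y$ outside a compact subset of $T_\sigma$, then
\[
\mu_\E(T_\sigma)\ge6\sigma-2\sqrt{c_0|L_\E|}.
\]
\end{lemma}

\begin{proof}
\noindent{\it Step one}: Let $\Omega\subset T_\sigma$ be a Lipschitz Jordan domain whose boundary contains the points $p_i=\sigma\tau_i$. We show that
\begin{equation}\label{jordan}
\H^1(\pa\Omega)\ge6\sigma-2\sqrt{c_0|\Omega|}.
\end{equation}
By the theorems of Riemann and Carath\'eodory, there is a conformal map $W:\Omega\to\Delta$ which extends to a homeomorphism of the closures, with $W(p_i)=\tau_i/\sqrt3$. Let $\gamma_i\subset\pa\Omega$ be the arc between the other two marked points which avoids $p_i$. Then $|b_i-W|=1$ on $\gamma_i$, and $\int_{\gamma_i}\nu_\Omega=-\sqrt3\,\sigma\tau_i$. Since $\int_\Omega|W'|^2=c_0$,
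\[
\H^1(\pa\Omega)\ge\sum_i\int_{\gamma_i}(b_i-W)\cdot\nu_\Omega
=6\sigma-\int_\Omega2\operatorname{Re}W'\ge6\sigma-2\sqrt{c_0|\Omega|}.
\]

\medskip\noindent{\it Step two}: Mollify the characteristic functions of the air chambers with radial kernels, and take superlevel sets $A_h$ at a common level in $(1/2,1)$. These have disjoint closures. For a.e.\ level they are smooth and converge to the air chambers. By the coarea formula, along a subsequence, $\sum_hP(A_h;T_\sigma)\to\mu_\E(T_\sigma)$.

Near $\pa T_\sigma$ the boundaries of the $A_h$ are six segments parallel to the rays of $Y$. So each of the three chambers of $Y$ contributes a boundary arc with endpoints on $\pa T_\sigma$. These arcs, together with three segments of $\pa T_\sigma$ of length $o(1)$ around the $p_i$, bound a domain $\Omega$ as in step one. The set $I=\Omega\cap\bigcup_hA_h$ is compactly contained in $\Omega$, and $|\Omega|\le|L_\E|+|I|+o(1)$. By \eqref{jordan} and the isoperimetric inequality,
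\[
\mu_\E(T_\sigma)+o(1)\ge\H^1(\pa\Omega)+P(I)\ge6\sigma-2\sqrt{c_0|L_\E|}-2\sqrt{c_0|I|}+2\sqrt{\pi|I|}-o(1).
\]
As $c_0<\pi$, the lemma follows.
\end{proof}

\subsection{A long channel}

\begin{lemma}\label{lem:channel}
Let $\E$ be a $(1,R^{-3})$-minimizer with weight $g$ and defect $\eta$. Suppose that $H(0,2R;Y)\le C_1R^{1/8}$ for a standard cone $Y$. Put $a=|L\cap\{|x|<R,\,|y|<R\}|/(\om_{n-1}R^{n-1})$. Then
\[
\Big|\sqrt a-\frac{\sqrt{c_0}}{g(0)}\Big|\le2\eta+o(1),
\]
where $o(1)\to0$ as $R\to\infty$, at a rate depending only on $n$, $N$ and $C_1$.
\end{lemma}

\begin{proof}
Set $t=1/g(0)$, $\sigma=R^{1/3}$, $D=\{|y|<R\}$, $|D|=\om_{n-1}R^{n-1}$ and $Q=T_{2\sigma}\times D$. By Corollary \ref{cor:graph}, the partition is dry in $\{s(x)\ge\sigma,\ |x|<R,\ |y|<R\}$. In $(T_{2\sigma}\setminus T_\sigma)\times D$ it is described by three graphs with $|u_i|+\sigma|\nabla u_i|\le CR^{1/8}$. Let $\chi(s)$ increase from $0$ to $1$ on $[\sigma,3\sigma/2]$, with $|\chi'|\le C/\sigma$. The graphs of $u_i$, $\chi u_i$ and $(1-\chi)u_i$ over $[\sigma,2\sigma]\times D$ all have area
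\[
|D|\big(\sigma+O(R^{1/4}/\sigma)\big)=|D|(\sigma+o(1)).
\]

First replace $u_i$ by $(1-\chi)u_i$ and slice in $y$. Lemma \ref{lem:plane} and Jensen's inequality give
\[
\mu_\E(Q)\ge|D|\big(12\sigma-2\sqrt{c_0a}-o(1)\big).
\]
Next, test \eqref{localmin} with the partition which equals $Y^t\times D$ in $T_\sigma\times D$, has the graphs $\chi u_i$ in the rest of $Q$, and equals $\E$ outside $Q$. The jump across $T_{2\sigma}\times\pa D$ costs at most $C\sigma^2R^{n-2}=o(|D|)$. The term $\La d$ and the oscillation of $g$ cost at most $CR^{-2}|Q|=o(|D|)$. By \eqref{model},
\[
\mu_\E(Q)+|D|\,a/t\le|D|\big(12\sigma-c_0t+\eta|a-c_0t^2|+o(1)\big).
\]
Combining the two estimates, $q=|\sqrt a-t\sqrt{c_0}|$ satisfies
\[
q^2\le\eta t|a-c_0t^2|+o(1)\le\eta q(q+2\sqrt{c_0})+o(1).
\]
Hence $q\le4\sqrt{c_0}\,\eta+o(1)$, and $4\sqrt{c_0}<2$.
\end{proof}

\subsection{Arbitrary balls}

\begin{proposition}\label{prop:vol}
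{\rm (i)} Every $(r,\La)$-minimizer satisfies $|L\cap B_\rho(z)|\le Cr^2\rho^{n-1}$ whenever $\La\rho\le1$.

{\rm (ii)} Let $\E_j$ be a drying sequence with limit $\F$, with zero defects, and with weights converging locally uniformly to $g$. Then every weak limit point $\mathsf m$ of $r_j^{-2}1_{L_j}\,dz$ satisfies $\mathsf m\le c_0\,g^{-2}\,\H^{n-1}\llcorner\Gamma_\F$.

{\rm (iii)} In the setting of {\rm (ii)}, $\liminf_jr_j^{-n-1}|L_j\cap B_\rho(p)|>0$ for all $p\in\Gamma_\F$ and $\rho>0$.
\end{proposition}

\begin{proof}
\noindent{\it Step one}: Consider a drying sequence with defects at most $\eta$ and weights converging to $g$. We prove that, for $p\in\Gamma_\F$,
\begin{equation}\label{density}
\limsup_{\rho\to0}\,\limsup_{j\to\infty}\frac{|L_j\cap B_\rho(p)|}{r_j^2\,\om_{n-1}\rho^{n-1}}\le\Big(\frac{\sqrt{c_0}}{g(p)}+2\eta\Big)^2=:a_p .
\end{equation}
We may assume that $p=0$ and that the tangent cone $Y$ is standard. After a fixed dilation, Proposition \ref{prop:flat} applies to $\E_j$ for large $j$. Fix a small $\kappa>0$, then take $\rho$ small and $R$ large, and finally $j$ large. Write $r=r_j$.

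By \eqref{F2}, \eqref{F3} and \eqref{flat}, we have $|Y_z-Y|\le\kappa$ for all $z\in\ov L_j\cap B_\rho$. Hence $\Pi_z=z+\spine Y_z$ is a graph over the $y$-plane with slope at most $C\kappa$. If also $z'\in\ov L_j\cap B_\rho$, then \eqref{F2} at the radius $|z-z'|$ gives
\[
\dist(z',\Pi_z)\le C\big(|z-z'|^{3/2}+r^{7/8}|z-z'|^{1/8}\big)\le\kappa|z-z'|+C_\kappa r .
\]
Given $y_0$, let $A=\ov L_j\cap B_\rho\cap\{|y-y_0|<Rr\}$. If $A$ contains a point $z$, let $z_0$ be the point of $\Pi_z$ above $y_0$. The last inequality shows that $A\subset B_{R'r}(z_0)$ with $R'=(1+C\kappa)R$. Moreover,
\[
H(z_0,2R'r;Y_z)\le H(z,5Rr;Y_z)\le CR^{1/8}r .
\]
Lemma \ref{lem:channel}, applied to a rotation of $(\E_j-z_0)/r$, yields
\[
|L_j\cap A|\le(a_p+C\kappa)\,r^2\,\om_{n-1}(Rr)^{n-1}.
\]
Integrating over $|y_0|<\rho+Rr$ gives $|L_j\cap B_\rho|\le(a_p+C\kappa)r^2\om_{n-1}(\rho+Rr)^{n-1}$, and \eqref{density} follows.

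If $\eta=0$, apply the lower bound of Lemma \ref{lem:channel} at points of $\ov L_j$ converging to $p$. Such points exist by Lemma \ref{lem:dry}(iv). This proves (iii).

\medskip\noindent{\it Step two}: We prove (i). We may assume $\La>0$. Then the supremum $M$ of $|L\cap B_\rho(z)|/(r^2\rho^{n-1})$ over $z\in\rn$ and $\rho\le1/\La$ is finite. Suppose that $M_j\to\infty$ along a sequence of minimizers. Rescaling a nearly optimal ball to $B_1$, we have $\La_j\le1$ and
\[
|L_j\cap B_1|\ge\tfrac12M_jr_j^2,\qquad|L_j\cap B_\rho(z)|\le M_jr_j^2\rho^{n-1}\quad\text{for }\rho\le1,\ z\in\rn .
\]
Thus $r_j\to0$, and a subsequence is a drying sequence with limit $\F$ and convergent weights. By Theorem \ref{thm:known}(i), cover $S_\F\cap\ov B_1$ by finitely many open balls with radii $\rho_i\le1$ and $\sum_i\rho_i^{n-1}\le1/4$. The rest of $\ov B_1$ is compact. By Lemma \ref{lem:dry} and \eqref{density}, each of its points has a neighborhood containing a liquid volume $O(r_j^2)$. Therefore $M_j/2\le M_j/4+O(1)$, a contradiction.

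\medskip\noindent{\it Step three}: In (ii), the measure $\mathsf m$ is concentrated on $\Gamma_\F\cup S_\F$ by Lemma \ref{lem:dry}. Part (i) and $\H^{n-1}(S_\F)=0$ give $\mathsf m(S_\F)=0$. On the $C^1$ manifold $\Gamma_\F$, the density bound \eqref{density} with $\eta=0$ gives the claim.
\end{proof}

\section{The expansion of the energy}\label{sec:exp}
This section contains the proof of Theorem \ref{thm:exp} and of parts (i) and (ii) of Theorem \ref{thm:min}. We write $\varphi_\e=\varphi_\e(v)$ and $\ell=\ell(v)$.

\subsection{The dry problem}
Allowing empty chambers, $\varphi_0(w)$ is defined for $w\in[0,\infty)^N$. Minimizers exist and are bounded. Relative to their nonempty chambers they are dry $\La$-minimizers in small balls \cite[Chapter 29]{Mag}. Placing minimizers far apart shows that $\varphi_0$ is countably subadditive.

We also recall Almgren's volume-fixing variations \cite[Sections 29.5--29.6]{Mag}. If $\F$ minimizes $\varphi_0(v)$, there are smooth fields $X_1,\dots,X_N$, compactly supported away from $\Gamma_\F\cup S_\F$, with
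\begin{equation}\label{fields}
\int_{\F(h)}\Div X_k=\de_{hk},\qquad1\le h,k\le N.
\end{equation}
Suppose $d(\G,\F)$ and $a\in\R^N$ are small. By the inverse function theorem, a map ${\rm id}+\sum_kt_kX_k$ with $|t|\le C|a|$ changes the air volumes of $\G$ by exactly $a$. It multiplies $\Phi(\G)$ and $|L_\G|$ by factors $1+O(|a|)$.

\begin{lemma}\label{lem:global}
{\rm (i)} $\varphi_0(w+w')<\varphi_0(w)+\varphi_0(w')$ for all nonzero $w,w'\in[0,\infty)^N$.

{\rm (ii)} Suppose $|\E_j(h)|\to v_h$ for $1\le h\le N$, $|L_j|\to0$ and $\limsup_j\Phi(\E_j)\le\varphi_0$. Then, up to a subsequence and translations, $d(\E_j,\F)\to0$ for a minimizer $\F$ of $\varphi_0(v)$.

{\rm (iii)} There is $\La_0$ such that $\Phi(\G)+\La_0\sum_{h=1}^N\big||\G(h)|-v_h\big|\ge\varphi_0$ for every dry $\G$.

{\rm (iv)} Every minimizer of $\varphi_0(v)$ has a triple point. In particular $\ell>0$.
\end{lemma}

\begin{proof}
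(i) Take minimizers for $w$ and $w'$, and enclose each in a ball touching its boundary. The touching points are regular \cite[Lemma 3.3]{HM}. Move the two clusters so that the balls are externally tangent at a common touching point $p$. If (i) fails, the union is a minimizer for $w+w'$. Its measure $\mu$ has density $4$ at $p$. But its blow-up at $p$ consists of two half-spaces and has density at most $2$. This contradicts Lemma \ref{lem:basic}(iii).

(ii) Order the unit lattice cubes $Q^i_j$ so that $a^i_j=|Q_j^i\setminus\E_j(0)|$ is nonincreasing in $i$. Then $a_j^i\le C/i$, and the Sobolev inequality in cubes gives $\sum_i(a^i_j)^{n/(n+1)}\le C$. Hence $\sum_{i>I}a^i_j\le CI^{-1/(n+1)}$. Pass to a subsequence along which any two of the cubes either keep their relative position or diverge from each other. Translating along each resulting class of cubes, we get at most countably many dry limits $\F^k$. Their volume vectors $w^k$ satisfy $\sum_kw^k=v$ by the tail bound, and $\sum_k\Phi(\F^k)\le\varphi_0(v)$ by lower semicontinuity. If $w^1\ne0$, say, then subadditivity gives $\varphi_0(w^1)+\varphi_0(v-w^1)\le\varphi_0(v)$. So $w^1=v$ by (i). No volume is lost, and (ii) follows.

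(iii) Otherwise there are $\G_j$ violating the inequality with $\La_0=j$. They satisfy the hypotheses of (ii). Restoring their volumes gives competitors with energy below $\varphi_0$ for large $j$.

(iv) Suppose $\Gamma_\F=\emptyset$, and let $K_{hk}=\pa^*\F(h)\cap\pa^*\F(k)$ for $h\neq k$. By Theorem \ref{thm:known}(iii), near each point the measure $-\nu_{\F(h)}\H^n\llcorner K_{hk}$ is either zero or $D1_{\F(h)}$. So it equals $Df_{hk}$ for a compactly supported, integer-valued $BV$ function $f_{hk}=-f_{kh}$. For $h\ge1$ we have $1_{\F(h)}=\sum_kf_{hk}$, and hence $\F(h)\subset U_h:=\bigcup_k\{f_{hk}\ge1\}$. By the coarea formula and the isoperimetric inequality,
\[
\Phi(\F)=2\sum_{h<k}|Df_{hk}|(\rn)\ge2\sum_{h\ne k}P(\{f_{hk}\ge1\})\ge2\sum_{h=1}^NP(U_h)\ge\sum_{h=1}^N\varphi_0(v_he_h).
\]
Since $N\ge2$, this contradicts (i).
\end{proof}

\subsection{The two bounds}

\begin{proposition}\label{prop:upper}
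If $0<\ell'<\ell$, then $\limsup_{\e\to0}(\varphi_\e-\varphi_0)/\sqrt\e\le-2\sqrt{c_0\ell'}$.
\end{proposition}

\begin{proof}
Take a dry minimizer with $\H^{n-1}(\Gamma_\F)>\ell'$, and a small $\kappa>0$. By Vitali's theorem there are finitely many charts $f_i$ at triple points, with $|Df_i-I|\le\kappa$, and closed discs $D_i$ in the spines of the model cones, such that the sets $f_i(D_i)$ are disjoint and $\sum_i\H^{n-1}(D_i)=\ell'$. For small $t$, turn the sets $f_i(t\Delta\times D_i)$ into liquid. The liquid volume is continuous in $t$ and equals $(1+O(\kappa))c_0t^2\ell'$. By \eqref{model}, the energy changes by at most $(-2c_0+C\kappa)t\ell'+O(t^2)$. Choose $t$ so that the liquid volume is $\e$. Restore the air volumes with the fields \eqref{fields}, which costs $O(\e)$ and does not move the liquid. Let $\e\to0$ and then $\kappa\to0$.
\end{proof}

For the lower bound, let $\E_j$ be partitions with air volumes $v$ and liquid volumes $\e_j\to0^+$. Assume that $d(\E_j,\F)\to0$ for a minimizer $\F$ of $\varphi_0(v)$. Fix a Lipschitz function $g:\rn\to[1,2]$ and $\La>\max\{2\La_0,\Lip g\}$, and define
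\begin{equation}\label{penalized}
m_j(q)=\min_\G\Big\{\Phi(\G)+q\int_{L_\G}g+\La\,d(\G,\E_j)\Big\},\qquad q>0.
\end{equation}
There are no volume constraints here, so the minimum exists by the direct method in $L^1_{\rm loc}$. Each minimizer is a $(1/q,\La)$-minimizer with weight $g$ and zero defect.

\begin{proposition}\label{prop:lower}
If $p_j\to\infty$, then $\limsup_jp_j\big(\varphi_0-m_j(p_j)\big)$ is finite and at most $c_0\int_{\Gamma_\F}g^{-1}\,d\H^{n-1}$. Consequently, for every $t>0$,
\begin{equation}\label{lower}
\liminf_{j\to\infty}\Big(\frac{\Phi(\E_j)-\varphi_0}{\sqrt{\e_j}}+t\fint_{L_j}g\Big)\ge-\frac{c_0}t\int_{\Gamma_\F}\frac{d\H^{n-1}}g,
\end{equation}
and the left side is not $-\infty$.
\end{proposition}

\begin{proof}
\noindent{\it Step one}: The function $m_j$ is concave and nondecreasing. Where it is differentiable, $m_j'(q)=\int_{L_\G}g$ for any minimizer $\G$. Testing with $\F$ gives
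\begin{equation}\label{mbound}
m_j(q)\le\varphi_0+\La d(\F,\E_j).
\end{equation}
As $q\to\infty$ with $j$ fixed, minimizers subconverge locally to a dry $\G$ with $\Phi(\G)+\La d(\G,\E_j)\le m_j(\infty)$. So $m_j(\infty)\ge\varphi_0$ by Lemma \ref{lem:global}(iii).

\medskip\noindent{\it Step two}: Let $q_j\to\infty$ be arbitrary, and let $\G_j$ attain $m_j(q_j)$. Along a subsequence, $\G_j$ converges locally to a dry $\G$, and $d(\G_j,\F)\to D\ge d(\G,\F)$. By \eqref{mbound} and Lemma \ref{lem:global}(iii),
\[
\varphi_0\ge\Phi(\G)+\La D\ge\varphi_0+(\La-2\La_0)D .
\]
Thus $D=0$. The sets $\ov L_{\G_j}$ are then uniformly bounded for large $j$. Indeed, if $z_j\in\ov L_{\G_j}$ and $|z_j|\to\infty$, the limit of $\G_j-z_j$ consists of the exterior alone, contrary to Lemma \ref{lem:dry}(ii). By Proposition \ref{prop:vol}, $\limsup_jq_j^2\int_{L_{\G_j}}g$ is finite and at most $c_0\int_{\Gamma_\F}g^{-1}$.

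Since $q_j$ was arbitrary, the same two conclusions hold for $\limsup_jI_j$, where $I_j$ is the essential supremum of $q^2m_j'(q)$ over $q\ge p_j$. Finally,
\[
\varphi_0-m_j(p_j)\le\int_{p_j}^\infty m_j'(q)\,dq\le\frac{I_j}{p_j}.
\]
To obtain \eqref{lower}, take $p_j=t/\sqrt{\e_j}$ and test \eqref{penalized} with $\G=\E_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp} and of Theorem \ref{thm:min}{\rm (i), (ii)}]
Let $\E_j$ minimize $\varphi_{\e_j}$. By Proposition \ref{prop:upper} and Lemma \ref{lem:global}, a subsequence converges, up to translations, to a dry minimizer $\F$. Apply Proposition \ref{prop:lower} with $g=1$. The left side of \eqref{lower} is not $-\infty$, so Proposition \ref{prop:upper} forces $\ell<\infty$. Optimizing in $t$ gives
\[
-2\sqrt{c_0\H^{n-1}(\Gamma_\F)}\le\liminf_j\frac{\varphi_{\e_j}-\varphi_0}{\sqrt{\e_j}}\le\limsup_j\frac{\varphi_{\e_j}-\varphi_0}{\sqrt{\e_j}}\le-2\sqrt{c_0\ell}.
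\]
Hence $\H^{n-1}(\Gamma_\F)=\ell$. As the sequence $\e_j$ was arbitrary, \eqref{expansion} follows.

Now let $\zeta$ be bounded and Lipschitz. Use \eqref{lower} with $g=\frac32(1+\kappa\zeta)$ and $t=\frac23\sqrt{c_0\ell}$, where $\kappa>0$ is small. In view of \eqref{expansion}, it becomes
\[
\kappa\liminf_j\fint_{L_j}\zeta\ge1-\fint_{\Gamma_\F}\frac1{1+\kappa\zeta}=\kappa\fint_{\Gamma_\F}\zeta-O(\kappa^2).
\]
Let $\kappa\to0$, and repeat with $-\zeta$. This proves Theorem \ref{thm:min}(ii).
\end{proof}

\section{The pressure and the location of the liquid}\label{sec:pressure}
Here we complete the proof of Theorem \ref{thm:min}. We first compute the pressure. We then deduce that minimizers of $\varphi_\e$ are local minimizers in the sense of Definition \ref{def:min}, with
\[
r=r(\e)=\sqrt{\e/(c_0\ell)}.
\]
We need to know that the liquid cannot be spread thinly at scale $r$.

\begin{lemma}\label{lem:conc}
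There are $R_0\ge1$ and $\kappa_0>0$ such that every $(1,\kappa_0)$-minimizer with zero defect and $|L\cap B_{R_0}|\le\kappa_0$ satisfies $|L\cap B_1|\le\frac12R_0^{-n-1}|L\cap B_{R_0}|$.
\end{lemma}

\begin{proof}
Take counterexamples for $R_0=j$ and $\kappa_0=1/j$, and shrink them by the factor $r_j=1/j$. A subsequence is a drying sequence, with limit $\F$, such that
\[
|L_j\cap B_1|\le r_j^{n+2},\qquad|L_j\cap B_{r_j}|>\tfrac12r_j^{n+1}|L_j\cap B_1|.
\]
By Proposition \ref{prop:vol}(iii), $\F$ has no triple point in $B_1$. By Theorem \ref{thm:known}(iii), Lemma \ref{lem:dry}(i) applies at the origin. It contradicts the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}{\rm (iii)--(v)}]
\noindent{\it Step one}: We find a ball of radius comparable to $r$ which contains a definite fraction of liquid, and in which $\E=\E_j$ is almost minimizing. Let $J(\G)=\Phi(\G)+|L_\G|/r+\La d(\G,\E)$, as in \eqref{penalized} with $g=1$. By \eqref{expansion} and Proposition \ref{prop:lower},
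\begin{equation}\label{deficit}
J(\E)=\varphi_0-c_0\ell r+o(r)\le\min J+o(r).
\end{equation}
Let $\G$ minimize $\Phi(\G)+|L_\G|/r+(\kappa_0/r)\,d(\G,\E)$. Then $(\kappa_0/r-\La)\,d(\G,\E)\le J(\E)-J(\G)\le o(r)$, so $d(\G,\E)=o(r^2)$. Lemma \ref{lem:conc} applies to the rescalings $(\G-z)/r$. With $Z=\{z:|L_\G\cap B_{R_0r}(z)|>\kappa_0r^{n+1}\}$, Fubini's theorem gives
\[
|L_\G|=\frac1{|B_r|}\int|L_\G\cap B_r(z)|\,dz\le|Z|+\tfrac12|L_\G|.
\]
Hence $|Z|\ge cr^2$. By $d(\G,\E)=o(r^2)$ and Chebyshev's inequality, the set
\[
Z'=\{z:|L_\E\cap B_{R_0r}(z)|\ge\kappa_0r^{n+1}/2\}
\]
also has volume at least $cr^2$.

Fix a large $R\ge2R_0$. There are at least $c_Rr^{1-n}$ disjoint balls $B_{Rr}(z)$ with $z\in Z'$. Gains in $J$ from compactly supported modifications in disjoint balls add up. So, by \eqref{deficit}, in one of these balls no modification gains more than $o(r^n)$.

\medskip\noindent{\it Step two}: We prove (iii). Let $\tilde\E=(\E-z)/r$, where $z$ is the center of that ball. Then $\tilde\E$ minimizes $\mu+|L|$ in $B_R$ up to an error $o(1)$. In particular, $\tilde\mu(B_{R/2})+|\tilde L\cap B_{R/2}|\le CR^n$. For large $R$, a subsequential limit $L_\infty$ of $\tilde L$ is therefore neither null nor of full measure in $B_{R/2}$. Choose $X\in C_c^\infty(B_{R/2};\rn)$ with $\int_{L_\infty}\Div X=1$. Testing with ${\rm id}+tX$ gives
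\[
t\Big(\int\Div^KX\,d\tilde\mu+\int_{\tilde L}\Div X\Big)\ge-Ct^2-o(1)\qquad\text{for small }|t|.
\]
So $\int\Div^KX\,d\tilde\mu\to-1$, and \eqref{EL} becomes
\[
\sum_{h=1}^{N+1}r\lambda_h\int_{\tilde\E(h)}\Div X\to-1 .
\]
Inserting the fields \eqref{fields} in \eqref{EL} gives $|\lambda_h|\le C(1+\e|\lambda_{N+1}|)$ for $h\le N$. It follows that $r\lambda_{N+1}\to-1$ and that the air pressures are bounded. This is (iii).

\medskip\noindent{\it Step three}: We control $\varphi_{\e'}$ for other values $\e'$. The function $\e\mapsto\varphi_\e$ is continuous on $(0,\infty)$: to pass between nearby volumes, shrink a minimizer slightly and add small distant balls. By \eqref{EL} and the implicit function theorem,
\[
\varphi_{\e+\de}\le\varphi_\e+\lambda_{N+1}\de+o(|\de|)\qquad\text{as }\de\to0,
\]
for either sign of $\de$. Step two applies to a subsequence of any sequence of minimizers. So there is $\e_0>0$ such that $|r(\e)\lambda_{N+1}+1|\le1/4$ for all minimizers with $\e\le\e_0$. Integrating these bounds on the Dini derivatives, we get
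\[
\frac34\int_{\e_1}^{\e_2}\frac{d\e}{r(\e)}\le\varphi_{\e_1}-\varphi_{\e_2}\le\frac54\int_{\e_1}^{\e_2}\frac{d\e}{r(\e)}\qquad\text{for }0\le\e_1<\e_2\le\e_0 .
\]
Since $r(\e)$ is increasing, it follows that, with $r=r(\e)$,
\begin{equation}\label{convex}
\varphi_\e+\frac\e r\le\varphi_{\e'}+\frac{\e'}r+\frac{|\e'-\e|}{2r}\qquad\text{for }0<\e\le\e_0,\ 0\le\e'\le\e_0.
\end{equation}

\medskip\noindent{\it Step four}: We claim that, for some $\La=\La(n,v)$ and all small $\e$, every minimizer of $\varphi_\e$ is an $(r(\e),\La)$-minimizer with weight $1$ and defect $1/2$. Otherwise there are $\e_j\to0$, minimizers $\E_j$ and competitors $\G_j$ such that, with $d_j=d(\G_j,\E_j)$ and $r_j=r(\e_j)$,
\[
\Phi(\G_j)+\frac{|L_{\G_j}|}{r_j}+\frac{\big||L_{\G_j}|-\e_j\big|}{2r_j}+jd_j<\varphi_{\e_j}+\frac{\e_j}{r_j}.
\]
Then $d_j\to0$ and $|L_{\G_j}|\le Cr_j$. Up to a subsequence and translations, $\G_j$ converges to a dry minimizer. Restore the air volumes of $\G_j$ with the fields \eqref{fields}. This changes $\Phi$ by $O(d_j)$ and the liquid volume by $O(r_jd_j)$. For large $j$ the resulting partition contradicts \eqref{convex}.

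Now (iv) follows from Proposition \ref{prop:vol}(i) when $\La\rho\le1$, and from $|L_j|=\e_j$ otherwise. The minimizers $\E_j$ form a drying sequence. Their liquids are uniformly bounded, as in the proof of Proposition \ref{prop:lower}, and Lemma \ref{lem:dry} gives the two inclusions in (v). Finally, by Theorem \ref{thm:known}(iii), near a point outside $\ov{\Gamma_\F}$ the partition $\F$ is described by a single $\La$-minimizer of perimeter. For $n\le6$ such a set has no singular points \cite[Theorem 28.1]{Mag}, so the singular set of $\F$ is $\ov{\Gamma_\F}$.
\end{proof}

\section{Attainment of the wet problem}\label{sec:att}
It remains to prove Theorem \ref{thm:att}. The point is that a minimizer without collapsed films consists of spheres.

\begin{proof}[Proof of Theorem \ref{thm:att}]
\noindent{\it Step one}: By the isoperimetric inequality, applied to $\E(1),\dots,\E(N)$ and to $\rn\setminus\E(0)$, any packing of $N$ balls in a ball, with the correct volumes, minimizes $\Phi$. Such a packing has no collapsed film, and it exists exactly when $\e\ge\e_*$. So $\psi_\e$ is attained in this range.

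For small $\e$, in any dimension, every minimizer of $\varphi_\e$ has a collapsed film. Indeed, by Section \ref{sec:pressure}, we may apply Lemma \ref{lem:dry}(iii) at a regular point of the dry limit. As $\psi_\e=\varphi_\e$, the problem $\psi_\e$ is then not attained.

\medskip\noindent{\it Step two}: Let $n\ge2$, and let $\E$ be a minimizer of $\varphi_\e$ without collapsed films. We must show that $\e\ge\e_*$. Volume-fixing variations and the competitor of Lemma \ref{lem:basic}(ii) show that each air chamber is a $(\La,r_0)$-minimizer of perimeter, as in \cite[Section 5]{Wel}. Thus its distributional mean curvature is a bounded function, and $\H^n(\pa\E(h)\setminus\pa^*\E(h))=0$. Consequently, $\H^n$-a.e.\ point of $\pa\E(h)$ has a neighborhood meeting no other air chamber. There the mean curvature equals $\lambda_h-\lambda_{N+1}$ by \eqref{EL}, with $\lambda_0=0$.

So each of the sets $\E(1),\dots,\E(N)$ and $\rn\setminus\E(0)$ has finite volume, finite perimeter and constant distributional mean curvature. By the theorem of Delgadino and Maggi \cite{DM}, such a set is a finite union of disjoint balls of equal radii. The density estimates prevent two balls of the same set from touching.

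\medskip\noindent{\it Step three}: Suppose that one of these sets, $E$, contains two balls of radius $R$, bounded by spheres $S$ and $S'$. Each of them touches the other spheres of the configuration in finitely many points. Since $n\ge2$, points have zero $H^1$-capacity. We can therefore approximate $1_S-1_{S'}$ in $H^1(S\cup S')$ by a smooth function $u$ which vanishes near the contact points and satisfies
\[
\int_{S\cup S'}u=0,\qquad\int_{S\cup S'}\Big(|\nabla u|^2-\frac n{R^2}u^2\Big)<0 .
\]
Consider a volume-preserving normal variation of $E$ with initial velocity $u$, supported away from the contact points. It leaves the other boundaries and all the prescribed volumes unchanged, and it decreases $P(E)$ to second order. This contradicts minimality. Hence each of the sets is a single ball, and $\e\ge\e_*$.
\end{proof}

\end{document}
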